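\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}
\title{\normalsize\bf Rigidity of noises associated with Harris flows\\ and homogeneous coalescing flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harris flows which are strong solutions of their SDE all generate the same white noise. We prove that, in the nonstrong case, the noise determines the correlation function. More generally, the noise of a nonstrong homogeneous flow determines the Riemannian manifold on which the flow moves and the covariance of its velocity field. These noises are prime, and their products factor uniquely.
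\end{abstract}

\section{Definitions and main results}

We study the isomorphism problem for noises generated by nonstrong solutions of stochastic differential equations. The terminology is that of Tsirelson [T].

\begin{defn}
A \emph{noise} $\N$ consists of a separable probability space, $\sigma$-fields $\F_{s,t}$ $(s\le t)$ which generate it, and a measurable group of measure preserving shifts $T_u$ carrying $\F_{s,t}$ to $\F_{s+u,t+u}$. It is required that, for $r\le s\le t$, the $\sigma$-fields $\F_{r,s}$ and $\F_{s,t}$ be independent and generate $\F_{r,t}$. An \emph{embedding} of $\N'$ in $\N$ is a measure preserving homomorphism of measure algebras which commutes with the shifts and maps each $\F'_{s,t}$ into $\F_{s,t}$. Its image is a \emph{subnoise}. It is an \emph{isomorphism} if it maps each $\F'_{s,t}$ onto $\F_{s,t}$.
\end{defn}

Independent products of noises are denoted by $\otimes$. A \emph{Brownian motion of} $\N$ is a family of centered, additive, continuous increments $B_{s,t}$ which are $\F_{s,t}$-measurable and covariant under the shifts. Such processes are jointly Gaussian. They form a separable Hilbert space $H(\N)$ with inner product $E[B_{0,1}B'_{0,1}]$. Writing $W(h)$ for the process $h\in H(\N)$, we regard $W$ as a cylindrical Brownian motion. We call $\N$ \emph{white}, of dimension $\dim H(\N)$, if $W$ generates it. It is \emph{classical} if it is generated by Brownian motions and Poisson processes.

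\begin{defn}
Let $M$ be a connected Riemannian manifold. Let $C$ be a continuous symmetric function on $T^*M\times T^*M$, bilinear on each pair of fibres. The pair $(M,C)$ is \emph{admissible} if:
\begin{enumerate}
\item[(C1)] $C(\xi,\xi)=|\xi|^2$;
\item[(C2)] $\sum_{i,j}C(\xi_i,\xi_j)>0$ for covectors $\xi_1,\dots,\xi_n$ at distinct points, not all zero;
\item[(C3)] the group $\Gamma$ of isometries of $M$ which preserve $C$ is transitive;
\item[(C4)] for some $\theta<1$, $|C(\xi,\eta)|\le\theta|\xi||\eta|$ whenever the base points of $\xi$ and $\eta$ are sufficiently far apart.
\end{enumerate}
Two pairs are \emph{isometric} if some Riemannian isometry of the manifolds carries one covariance to the other.
\end{defn}

Neither isotropy nor a modulus of continuity is assumed, and (C4) is void for compact $M$. A \emph{realization} of $C$ in a Hilbert space $H$ is a fibrewise linear map $F:T^*M\to H$ with $\langle F(\xi),F(\eta)\rangle=C(\xi,\eta)$. Put
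\[ H_x=F(T_x^*M). \]
Condition (C2) says that the subspaces $H_x$, $x\in M$, are linearly independent. The SDE driven by the \emph{velocity field} $\xi\mapsto W(F(\xi))$ is
\begin{equation}\label{sde}
f(Z_t)=f(Z_s)+\int_s^t\langle F(df(Z_u)),dW_u\rangle+\frac12\int_s^t\Delta f(Z_u)\,du,\quad f\in C_c^\infty(M).
\end{equation}
Each solution is a Brownian motion on $M$.

\begin{defn}
An $(M,C)$-\emph{flow in a noise} $\N$, for an admissible pair $(M,C)$, consists of a realization $F$ of $C$ in $H(\N)$ and random maps $X_{s,t}:M\to M$ such that:
\begin{enumerate}
\item[(1)] $X_{s,t}$ is $\mathcal B(M)\otimes\F_{s,t}$-measurable and covariant under the shifts;
\item[(2)] $X_{r,t}(x)=X_{s,t}(X_{r,s}(x))$ a.s., for each $x$ and $r\le s\le t$;
\item[(3)] $X_{s,t}(x)$ is continuous in probability in $(s,t,x)$;
\item[(4)] each \emph{path} $t\mapsto X_{s,t}(x)$ has a continuous version which starts at $x$ and solves \eqref{sde}.
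\end{enumerate}
The subnoise generated by $X$ is denoted by $\N^X$, and the closed span of the range of $F$ by $H^X$.
\end{defn}

The velocity field belongs to $\N^X$, since $W_{s,t}(F(df(x)))$ is the $L_2$-limit of the centered sums of $f(X_{t_j,t_{j+1}}(x))$ over partitions of $[s,t]$. The flow is \emph{strong} if its velocity field generates $\N^X$, and \emph{nonstrong} otherwise. The noise of a strong flow is always the white noise of infinite dimension, so it retains no information on $(M,C)$. A flow need not exist for every admissible pair. When it exists, its law is unique (Lemma 2.1).

\begin{ex}
Let $M=\R$ and let $C$ be given by $b(x-y)$. Here $b$ is continuous, strictly positive definite and $C^2$ off the origin, with $b(0)=1$ and $\limsup_{x\to\infty}|b(x)|<1$. The flow is the Harris flow [H]. Warren and Watanabe [WW] proved that it is nonstrong, and its noise nonclassical, exactly when $\int_0^1(1-b(x))^{-1}dx<\infty$.
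\end{ex}

\begin{ex}
The isotropic covariances on $\R^d$ and $S^d$ whose reproducing kernel space is a Sobolev space of vector fields are admissible. They describe the compressible Kraichnan model [GV]. For $d=2,3$ there is an intermediate range of compressibility in which Le Jan and Raimond constructed a coalescing flow and proved that it is nonstrong ([LR 1]; [LR 2], Section 7).
\end{ex}

The known way to distinguish these noises is by Tsirelson's spectral sets. Suppose that $b$ decreases to $0$ on $(0,\infty)$ and that $1-b(x)\asymp|x|^\alpha$ near $0$, with $0<\alpha<1$. By Theorem 1.3 of [WW], the largest Hausdorff dimension of a spectral set is then $(1-\alpha)/(2-\alpha)$. Hence $\alpha$ is an invariant of the noise. We know of no earlier result separating two such noises with the same $\alpha$. Our main theorem gives the complete classification.

\begin{thm}
Let $X$ be an $(M,C)$-flow and $X'$ a nonstrong $(M',C')$-flow. The following are equivalent:
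\begin{enumerate}
\item[(i)] $\N^{X'}$ is isomorphic to $\N^X$;
\item[(ii)] $\N^{X'}$ embeds in $\N^X$;
\item[(iii)] $(M',C')$ is isometric to $(M,C)$.
\end{enumerate}
\end{thm}

Thus the dimension, the topology and the metric of the state space, and the SDE itself, are determined by the $\sigma$-fields and the time shift. For nonstrong flows of Example 1.1, \emph{the noises are isomorphic if and only if $b=b'$}. Agreement of $b$ and $b'$ near the origin is not enough. In the family $b(x)=\exp(-c|x|^\alpha)$, $c>0$, all noises with $1\le\alpha\le2$ are isomorphic, while none with $0<\alpha<1$ embeds in any other.

Theorem 1.1 will follow from a more precise statement.

\begin{thm}
Let $\N=\N^0\otimes\bigotimes_{i\in I}\N^{X^i}$, where $\N^0$ is white (possibly trivial), $I$ is finite or countable, and $X^i$ is an $(M_i,C_i)$-flow with realization $F_i$. Let $X'$ be any nonstrong $(M',C')$-flow in $\N$, with realization $F'$. Then there are $i\in I$ and a Riemannian isometry $\varphi$ of $M'$ onto $M_i$ such that
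\begin{equation}\label{same}
F'(\varphi^*\xi)=F_i(\xi),\qquad \xi\in T^*M_i.
\end{equation}
\end{thm}

In other words, the velocity field of $X'$ is one of the given velocity fields, read through an isometry.

\begin{cor}
Let all the flows below be nonstrong.
\begin{enumerate}
\item[(i)] $\N^X$ is prime: it is not the product of two nontrivial noises.
\item[(ii)] The noise $\N^0\otimes\bigotimes_i\N^{X^i}$ determines the dimension of the white noise $\N^0$. It also determines the isometry classes of the pairs $(M_i,C_i)$, with their multiplicities.
\item[(iii)] An orthogonal transformation of $H(\N^X)$ is induced by an automorphism of $\N^X$ if and only if it has the form $F(\xi)\mapsto F(\gamma_*\xi)$ with $\gamma\in\Gamma$.
\end{enumerate}
\end{cor}

We next consider arbitrary \emph{joinings}, that is, pairs of flows in a common noise. A path $Z$ of $X$ and a path $Y$ of $X'$ are \emph{in contact} at time $t$ if $H_{Z_t}=H'_{Y_t}$. Throughout, ``a.e.'' for pairs $(t,\omega)$ refers to $dt\otimes P$. The following is a relative version of disjointness in the sense of Furstenberg [F].

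\begin{thm}
Let $X$ and $X'$ be flows in a common noise. Suppose that, for each path of $X$ and each path of $X'$, contact occurs only on a null set of $(t,\omega)$. Then $X$ and $X'$ are conditionally independent given their two velocity fields.
\end{thm}

The hypothesis is automatic when $\dim M\ne\dim M'$.

\begin{cor}
{\rm(i)} If $\N_1$ is a nonclassical subnoise of $\N^X$, then the set $\{x: H_x\subset H(\N_1)\}$ has positive volume. In particular, $\dim H(\N_1)=\infty$.

{\rm(ii)} In every joining of two Harris flows with different correlation functions of the form $\exp(-c|x|^\alpha)$, the flows are conditionally independent given their velocity fields.
\end{cor}

\begin{rem}
Condition (C2) cannot be omitted: a flow on a circle and its periodic lift to $\R$ generate the same noise. Note also that Cor.\ 1.1 (iii) describes automorphisms through their action on $W$. We do not decide whether an automorphism which fixes $W$ must be the identity.
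\end{rem}

The proofs rest on three facts. The randomness of a path which is not contained in $W$ is produced at a deterministic rate (Lemma 2.2). Two flows can share this randomness only at times when their joint motion is degenerate (Lemma 3.1). At almost all such times, two paths are in contact (Lemma 3.2).

\section{Solutions conditioned on the white noise}

Let $W$ be a cylindrical Brownian motion over a separable Hilbert space $H$, relative to a filtration $\{\F_t\}$. In a noise we take $\F_t=\F_{-\infty,t}$, and $H$ may be any closed subspace of $H(\N)$ containing the ranges of the realizations considered. Let $\W$ be the $\sigma$-field generated by all increments of $W$, past and future. For a random variable $\Phi$ with values in a separable Hilbert space, set
\[ \G_t=\F_t\vee\W,\qquad \Phi_t=E[\Phi\,|\,\G_t]. \]

Independent flows $X^i$ can be regarded as a single flow on the disjoint union $M$ of the $M_i$. The spaces $H^{X^i}$ are orthogonal, so the $H_x$, $x\in M$, are still linearly independent. We allow such unions in Sections 2 and 3, except in Lemma 2.2.

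A \emph{system} is a finite family of continuous adapted solutions of equations \eqref{sde}, all driven by $W$. Each component may have its own manifold and realization. A configuration of the components is \emph{free} if the subspaces of $H$ attached to its points are linearly independent. Free configurations form an open set $O$. For a configuration $z$, let $r(z)$ be the minimum of $1$ and the distance from $z$ to the complement of $O$, in the maximum metric on the product of the connected manifolds involved. A system is \emph{coalescing} if all components solve the same equation and any two stay together after meeting.

Paths of one flow form coalescing systems. Indeed, by (3) the transition operators of the $n$-point motion preserve bounded continuous functions. So this motion is strong Markov, and it cannot leave a diagonal.

We shall use the Yamada--Watanabe coupling ([IW], Chap.\ IV, Section 1). Given several systems, sample them independently from their conditional laws given $W$. The conditional law of each up to time $t$ depends only on $W$ up to time $t$. Hence $W$ is Brownian in the joint filtration, and the result is again a system. For two copies of a Harris flow, this coupling is the $1^-$-joining of [WW].

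\begin{lm}
Let a system $Z$ start at time $s$ from $z$.

{\rm(i)} Let $V\ni z$ be open and relatively compact in $O$, with exit time $\tau$. The law of $(Z_{\cdot\wedge\tau},W)$ is determined by $z$, $V$ and the equations.

{\rm(ii)} If $Z$ is coalescing, the law of $(Z,W)$ is determined by $z$ and the equation.

The same holds for the conditional laws, given $\F_s$, of the motion and the increments of $W$ after time $s$.
\end{lm}

\begin{proof}
(i) Let $h$ be an $H$-valued step function with compact support in $[s,\infty)$. Change the measure by the density
\[ \mathcal E(h)=\exp\Big(\int\langle h,dW\rangle-\frac12\int|h|^2dt\Big). \]
By Girsanov's theorem, $Z$ now solves a martingale problem with a bounded drift determined by $h$ and with principal symbol $\frac12|\sum_aF_a(\xi_a)|^2$. Here $F_a$ is the realization of the $a$-th component. This symbol is continuous, and positive definite over $O$.

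A martingale problem with continuous positive definite diffusion matrix and bounded measurable drift has a unique solution up to the exit from a relatively compact open set ([SV], Chaps.\ 7 and 10, applied in charts). Thus $E[\mathcal E(h)G(Z_{\cdot\wedge\tau})]$ is determined for each bounded Borel $G$. The variables $\mathcal E(h)$ are total among the $L_2$-functionals of the increments after $s$. This gives (i).

(ii) Discard repeated components. The configuration is then free until the first collision. Exhausting $O$ in (i) determines the joint law up to that time. Condition on the past at that time and use induction on the number of components.

For the last assertion, apply (i) and (ii) under regular conditional probabilities.
\end{proof}

Part (ii) has three consequences. First, $(M,C)$ determines the law of a flow. Secondly,
\begin{equation}\label{indep}
X\text{ is independent of }\{W(h):h\perp H^X\}.
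\end{equation}
Indeed, replacing these Brownian motions by an independent copy does not affect the equation, and so does not change their joint law with any $n$-point motion. Independence of increments extends this to the whole flow. Thirdly, for every coalescing system $Z$ for the equation of $X$ and every bounded Borel $G$,
\begin{equation}\label{markov}
E[G(Z_T)\,|\,\G_t]=K_{t,T}G(Z_t),\qquad K_{t,T}G(z):=E[G(X_{t,T}(z))\,|\,\W].
\end{equation}
We take $K_{t,T}G(z)$ to be a jointly measurable function of $z$ and of the increments of $W$ on $[t,T]$. For one point, $K$ is the statistical solution of [LR 1].

Now let $M$ be connected. Let $\chi\ge0$ be a nonzero smooth function on $[0,\infty)$, constant near $0$, with compact support below the injectivity radius of $M$. Put
\begin{equation}\label{g}
g(x)=\chi(\dist(x,\cdot))\in L_2(M).
\end{equation}
Let $\mathcal D$ be the class of functions $x\mapsto\langle v,g(x)\rangle$, as $\chi$ and $v\in L_2(M)$ vary. These functions are bounded, and they approximate each element of $C_c(M)$ uniformly.

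\begin{lm}
Let $X$ be an $(M,C)$-flow and let $g$ be as in \eqref{g}. There is a bounded Borel function $q\ge0$ with the following property. For every solution $Z$ of \eqref{sde} started at time $0$, and $\Psi=g(Z_T)$,
\begin{equation}\label{rate}
E\big[\,|\Psi_t-\Psi_s|^2\,\big|\,\F_s\big]=\int_s^tq(T-u)\,du,\qquad 0\le s\le t\le T.
\end{equation}
If $X$ is nonstrong, $\chi$ can be chosen so that $\int_0^\infty q>0$.
\end{lm}

\begin{proof}
We first show that $e(t)=E|K_{0,t}g(x)|^2$ does not depend on $x$. For $\gamma\in\Gamma$, there is an orthogonal transformation $U$ of $H$ with $UF(\xi)=F(\gamma_*\xi)$. If $Z$ solves \eqref{sde} from $x$, then $\gamma Z$ solves it from $\gamma x$, with $W$ replaced by $h\mapsto W(U^{-1}h)$. The latter also generates $\W$. Moreover, $g(\gamma z)$ is the image of $g(z)$ under a fixed unitary operator. Lemma 2.1 (ii) now shows that $x$ and $\gamma x$ give the same function $e$.

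Since $K_{t,T}$ is independent of $\F_t$, \eqref{markov} gives $E[\,|\Psi_t|^2\,|\,\F_t]=e(T-t)$. As $\Psi_t$ is a $\G_t$-martingale, the left side of \eqref{rate} equals $e(T-t)-e(T-s)$. In particular, $e$ is nonincreasing.

Next, $e(t)=E\kappa(Z_t,Z'_t)$, where $\kappa(x,y)=\langle g(x),g(y)\rangle$ and $Z,Z'$ are solutions from the same point, conditionally independent given $\W$. The function $\kappa$ is smooth and $\Gamma$-invariant, and it vanishes when $x$ and $y$ are far apart. By (C3), its first and second covariant derivatives are bounded. It\^o's formula shows that $e$ is Lipschitz, and we take $q=-e'$.

If $q=0$ a.e.\ for every $\chi$, then $f(X_{0,T}(x))$ is $\W$-measurable for all $f\in\mathcal D$, $T$ and $x$. So $X$ is $\W$-measurable, and it is strong by \eqref{indep}.
\end{proof}

\begin{lm}
Let a system consist of two subsystems $Z$ and $Y$, and start at time $s$ from a fixed configuration with $r>\eps$. Let $A$ be a bounded function of $(W,Z|_{[s,s+\delta]})$, and $B$ a bounded function of $(W,Y|_{[s,s+\delta]})$, with values in the same Hilbert space. If $E[B\,|\,\W]=0$, then
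\[ |E\langle A,B\rangle|\le c\,\delta^2\|A\|_\infty\|B\|_\infty. \]
The constant $c$ depends only on $\eps$, the manifolds and the number of components.
\end{lm}

\begin{proof}
Let $\tau$ be the first time at which some component has moved a distance $\eps$. Each component is a Brownian motion on a homogeneous manifold. A fourth moment estimate in a chart gives $P(\tau\le s+\delta)\le c'\delta^2$, uniformly in the starting point.

Now couple $Z$ and $Y$ conditionally independently given $W$. In this coupling $E\langle A,B\rangle=0$, and the same bound on $\tau$ holds. By Lemma 2.1 (i), the expectation $E[\langle A,B\rangle;\tau>s+\delta]$ is the same in the two couplings. The assertion follows with $c=2c'$.
\end{proof}

\section{Contacts of paths: The proof of Th.\ 1.1 and Th.\ 1.2}

Let $X$ and $X'$ be flows in a common noise. Let $Z=(Z^a)$ be finitely many paths of $X$, started at nonnegative dyadic times. Let $Y=(Y^b)$ be finitely many paths of $X'$, started at time $0$. Form a configuration from the distinct positions at time $t$ of those $Z^a$ which have started, together with the distinct positions of the $Y^b$. Let $R_t$ be the value of $r$ at this configuration.

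The process $R$ is adapted, and it is continuous except at finitely many starting and coalescence times. For a configuration $z$, write $H_z$ for the sum of the subspaces attached to its points. Then
\[ R_t=0\quad\Longleftrightarrow\quad H_{Z_t}\cap H'_{Y_t}\ne\{0\}. \]
Given $T>0$ and $\delta=2^{-k}$, put $t_j=\min(j\delta,T)$ and $D_j\Phi=\Phi_{t_{j+1}}-\Phi_{t_j}$. Sums over $j$ run over $0\le j\delta<T$.

\begin{lm}
Let $\Phi$ be a bounded function of $(W,Z)$ and $\Psi$ a bounded function of $Y_T$, with values in the same Hilbert space. For every $\eps>0$,
\[ \lim_{\delta\to0}\sum_jE\big[\langle D_j\Phi,D_j\Psi\rangle;\ R_{t_j}>\eps\big]=0. \]
\end{lm}

\begin{proof}
The paths $Z$ after time $t$ are functions of $Z_t$ and of the noise after $t$, and the latter is independent of $\F_t$. Hence $\Phi_t$ is a function of $W$ and of $Z$ up to time $t$. Likewise, $\Psi_t$ is a function of $W$ and $Y_t$. Also $E[D_j\Psi\,|\,\G_{t_j}]=0$.

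For small $\delta$, no path starts inside an interval $(t_j,t_{j+1})$. Conditionally on $\F_{t_j}$, Lemma 2.3 therefore applies on $\{R_{t_j}>\eps\}$, with $A=D_j\Phi$ and $B=D_j\Psi$. Each term is $O(\delta^2)$, uniformly in $j$.
\end{proof}

A linear relation between $H_{Z_t}$ and $H'_{Y_t}$ might involve many particles, and only some directions at each. The next lemma shows that, at almost all times, any such relation forces a contact.

\begin{lm}
For a.e.\ $(t,\omega)$ with $R_t=0$, there are $a$ and $b$ such that $H_{Z^a_t}=H'_{Y^b_t}$.
\end{lm}

We postpone its proof to the end of the section.

\begin{proof}[Proof of Th.\ 1.2]
Take $H=H(\N)$. Regard the $X^i$ as one flow $X$ on $M=\bigsqcup_iM_i$, with realization $F$.

\smallskip
\emph{Step 1: a path of $X'$ is almost always in contact with $X$.}
Fix a path $Y$ of $X'$ started at time $0$. Choose $g$ on $M'$ as in Lemma 2.2, with $\int q>0$. Enumerate as $Z^1,Z^2,\dots$ the paths of $X$ started at nonnegative dyadic times from a countable dense subset of $M$. Let $R^m$ be the process $R$ for $(Z^1,\dots,Z^m)$ and $Y$. For $T>0$, put
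\[ \Psi=g(Y_T),\qquad \Phi^m=E[\Psi\,|\,W,Z^1,\dots,Z^m]. \]
By continuity in probability, the $\sigma$-field generated by $W$ and all the $Z^a$ contains $\F_{0,T}$. Hence $\Phi^m\to\Psi$ in $L_2$.

Let $B_j=\{R^m_{t_j}>\eps\}$. By orthogonality of martingale increments and \eqref{rate},
\begin{align*}
E|\Psi-\Phi^m|^2&\ge\sum_jE\big[\,|D_j\Psi-D_j\Phi^m|^2;B_j\big]\\
&\ge\sum_jP(B_j)\int_{t_j}^{t_{j+1}}q(T-t)\,dt-2\sum_jE\big[\langle D_j\Phi^m,D_j\Psi\rangle;B_j\big].
\end{align*}
Let $\delta\to0$, using Lemma 3.1, Fatou's lemma and the piecewise continuity of $R^m$. Then let $\eps\to0$. We obtain
\begin{equation}
E|\Psi-\Phi^m|^2\ge\int_0^TP(R^m_t>0)\,q(T-t)\,dt.
\end{equation}
Put $p(t)=P(R^m_t>0\text{ for all }m)$. It follows that $\int_0^Tp(t)q(T-t)\,dt=0$ for every $T$. Integration in $T$ gives $\int p\cdot\int q=0$, so $p=0$ a.e. By Lemma 3.2,
\begin{equation}\label{contact}
\text{for a.e.\ }(t,\omega)\text{ there is }a\text{ with }H'_{Y_t}=H_{Z^a_t}.
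\end{equation}

\smallskip
\emph{Step 2: construction of a homeomorphism.}
Let $\Pi_x$ be the orthogonal projection onto $H_x$. Define $\rho(x,x')=\|\Pi_x-\Pi_{x'}\|$, using the Hilbert--Schmidt norm. On $M_i$ this is a continuous metric, invariant under the group $\Gamma_i$ of (C3). For distant points of $M_i$, (C4) gives
\[ \rho(x,x')^2=2\dim M_i-2\operatorname{tr}(\Pi_x\Pi_{x'})\ge2(1-\theta^2). \]
Closed Riemannian balls are compact, since $M_i$ is homogeneous. Using transitivity to fix $x$, we conclude that
\[ \inf\{\rho(x,x'):x,x'\in M_i,\ \dist(x,x')\ge\eps\}>0\qquad\text{for each }\eps>0. \]
Points in different components are at $\rho$-distance at least $\sqrt2$. Thus every $\rho$-Cauchy sequence converges in $M$. So $x\mapsto\Pi_x$ is a homeomorphism of $M$ onto a closed set $\Pi(M)$ of operators. The same is true of $y\mapsto\Pi'_y$ on $M'$.

For $t>0$, the law of $Y_t$ has full support. Hence \eqref{contact} implies $\Pi'(M')\subset\Pi(M)$. The map $\varphi=\Pi^{-1}\circ\Pi'$ is then a homeomorphism of $M'$ onto a closed subset of one component $M_i$. Comparing ranks of projections gives $\dim M'=\dim M_i$. By invariance of domain the image is open, so $\varphi(M')=M_i$.

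\smallskip
\emph{Step 3: $\varphi$ is a diffeomorphism.}
We use a known argument for isometries of homogeneous metric spaces (cf.\ [LO]). Let $G$ be the isometry group of $(M_i,\rho)$, with the compact-open topology. It is second countable. It is locally compact, as is the isometry group of any connected locally compact metric space ([KN], Th.\ I.4.7). It is transitive, because it contains $\Gamma_i$.

The Montgomery--Zippin theorem states that a $\sigma$-compact locally compact group acting continuously, faithfully and transitively on a connected manifold is a Lie group ([MZ]; [CH], Th.\ 2.E.18). So $G$ is a Lie group. Let $\widetilde M$ denote $M_i$ with its smooth structure as a homogeneous space of $G$.

The groups $\Gamma_i$ and $\Gamma'$ are closed subgroups of Riemannian isometry groups, so they are Lie groups acting smoothly. The inclusion $\Gamma_i\to G$ is a continuous homomorphism. So is the map $\Gamma'\to G$ given by $\gamma\mapsto\varphi\gamma\varphi^{-1}$, because $\Pi_{\varphi(y)}=\Pi'_y$. Both are therefore smooth. It follows that the identity $M_i\to\widetilde M$ and $\varphi:M'\to\widetilde M$ are smooth equivariant bijections of homogeneous spaces. They have constant rank, and hence are diffeomorphisms.

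\smallskip
\emph{Step 4: identification of the fields.}
Contact in \eqref{contact} means that $Z^a_t=\varphi(Y_t)$. Let $f\in C_c^\infty(M_i)$. By Step 3, $f(Z^a_t)-f(\varphi(Y_t))$ is a continuous semimartingale. Its quadratic variation has density
\[ \big|F(df(Z^a_t))-F'(d(f\circ\varphi)(Y_t))\big|^2. \]
By the occupation times formula, this density vanishes a.e.\ on the zero set of the semimartingale. Therefore
\[ F_i(df(\varphi(y)))=F'(d(f\circ\varphi)(y)) \]
holds at $y=Y_t$ for a.e.\ $(t,\omega)$. By continuity it holds for all $y$. This is \eqref{same}. Finally, (C1) gives $|\varphi^*\xi|=|\xi|$, so $\varphi$ is a Riemannian isometry.
\end{proof}

\begin{proof}[Proof of Th.\ 1.1]
Uniqueness in law gives (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial. An embedding carries $X'$ to a nonstrong $(M',C')$-flow in $\N^X$; jointly measurable versions exist by continuity in probability. Taking inner products in \eqref{same} then gives (iii).
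\end{proof}

\begin{proof}[Proof of Cor.\ 1.1]
(i) Suppose that $\N^X=\N_1\otimes\N_2$. Embed $\N^X$ in $\N^X\otimes\N^X$ by sending $\N_1$ into the first factor and $\N_2$ into the second. By Th.\ 1.2, the embedded velocity field lies in one factor, say the first. Thus the velocity field of $X$ is measurable with respect to $\N_1$.

It therefore remains Brownian when the whole of $\N_2$ is added to each $\F_t$. Apply Lemma 2.1 (ii) in this enlarged filtration. It shows that $X_{s,t}$ is independent of the $\sigma$-field generated by $\F_s$ and $\N_2$. By induction over partitions of time, $X$ is independent of $\N_2$. Since $X$ generates the noise, $\N_2$ is trivial.

(ii) For $\N$ as in Th.\ 1.2,
\begin{equation}\label{sum}
H(\N)=H(\N^0)\oplus\bigoplus_iH^{X^i}.
\end{equation}
Indeed, by \eqref{indep}, a Brownian motion orthogonal to the right side is independent of the whole noise, and so vanishes. Given two such factorizations of $\N$, apply Th.\ 1.2 in both directions. The two families of subspaces $H^{X^i}$ coincide, and matching subspaces belong to isometric pairs. By \eqref{sum}, the spaces $H(\N^0)$ coincide as well.

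(iii) By \eqref{sum}, $H(\N^X)=H^X$. Necessity is Th.\ 1.2 applied to the image of $X$. Conversely, for $\gamma\in\Gamma$, the flow $\gamma^{-1}X\gamma$ has realization $F(\gamma_*\,\cdot)$. It has the law of $X$ and generates $\N^X$, so it defines the required automorphism.
\end{proof}

It remains to prove Lemma 3.2. We first show that a solution which is a function of other solutions can use no noise besides theirs. No regularity of the function is needed.

\begin{lm}
Let $Y$ be a coalescing system with $n$ components on $M'$, let $Z$ be a solution of \eqref{sde} on $M$, and let $\psi:(M')^n\to M$ be Borel. Then $H_{Z_t}\subset H'_{Y_t}$ for a.e.\ $(t,\omega)$ such that $Z_t=\psi(Y_t)$.
\end{lm}

\begin{proof}
Fix $f\in C_c^\infty(M)$. Let $v_t=F(df(Z_t))$, and let $w_t$ be the component of $v_t$ orthogonal to $H'_{Y_t}$. Both processes are bounded, adapted and right-continuous. Put $N_t=\int^t\langle w,dW\rangle$. For every bounded Borel function $u$,
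\begin{equation}\label{orth}
E\big[u(Y_{t+\delta})(N_{t+\delta}-N_t)\,\big|\,\F_t\big]=0.
\end{equation}
To see this, change the measure by
\[ \exp\Big(\lambda(N_{t+\delta}-N_t)-\frac{\lambda^2}2\int_t^{t+\delta}|w_s|^2ds\Big). \]
The drift $\lambda w$ acquired by $W$ is orthogonal to all integrands in the equations of $Y$. Thus $Y$ is still a coalescing system, driven by the new Brownian motion. By Lemma 2.1 (ii), the conditional law of $Y_{t+\delta}$ given $\F_t$ does not depend on $\lambda$. Differentiation at $\lambda=0$ gives \eqref{orth}.

Let $A_t=\{Z_t=\psi(Y_t)\}$ and
\[ I_\delta(t)=E\left[\sin\Big(\frac{f(Z_{t+\delta})-f(Z_t)}{\sqrt\delta}\Big)\,\frac{N_{t+\delta}-N_t}{\sqrt\delta};\ A_t\right]. \]
If $Z_{t+\delta}$ is replaced here by $\psi(Y_{t+\delta})$, the expectation becomes zero. This follows from \eqref{orth} and the addition formula for the sine. The replacement changes nothing on $A_{t+\delta}$, so Schwarz's inequality gives
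\[ |I_\delta(t)|\le2\|v\|_\infty P(A_t\setminus A_{t+\delta})^{1/2}. \]
Translation in $t$ is continuous in $L_1(dt\otimes P)$. Hence $\int_J|I_\delta(t)|\,dt\to0$ for each bounded interval $J$ on which the processes are defined.

We now compute the limit of $I_\delta(t)$ directly. By right-continuity, the two normalized increments differ by $o(1)$ in $L_2$ from
\[ \zeta_1=\delta^{-1/2}W_{t,t+\delta}(v_t)\quad\text{and}\quad\zeta_2=\delta^{-1/2}W_{t,t+\delta}(w_t). \]
Given $\F_t$, the pair $(\zeta_1,\zeta_2)$ is centered Gaussian, with covariance $\langle v_t,w_t\rangle=|w_t|^2$. Gaussian integration by parts yields
\[ \lim_{\delta\to0}I_\delta(t)=E\big[\,|w_t|^2e^{-|v_t|^2/2};A_t\big]. \]
Therefore $w_t=0$ a.e.\ on $A_t$. To finish, apply this to countably many $f$ whose differentials span every cotangent space.
\end{proof}

\begin{proof}[Proof of Lemma 3.2]
By passing to subfamilies, we may suppose that all paths have started. Let $L$ be the algebraic direct sum of all the $H_x$, $x\in M$. For $y\in(M')^n$, the space $H'_y\cap L$ is finite dimensional. Hence only finitely many $x$ contribute a nonzero component to its elements. Call this finite set $S(y)$.

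The relation $x\in S(y)$ is $\sigma$-compact. Indeed, it is the union over $k$ of projections of the locally closed sets
\[ \Big\{(\xi_1,\dots,\xi_k,\eta_1,\dots,\eta_n):\ \sum_lF(\xi_l)=\sum_bF'(\eta_b),\ \xi_1\ne0\Big\}, \]
where the $\xi_l$ are required to have distinct base points. By the Lusin--Novikov theorem, a Borel relation with countable sections is covered by countably many Borel graphs ([K], Th.\ 18.10). So there are Borel maps $\psi_l$ with $S(y)\subset\{\psi_1(y),\psi_2(y),\dots\}$.

If $H_{Z_t}\cap H'_{Y_t}\ne\{0\}$, then $Z^a_t\in S(Y_t)$ for some $a$. Lemma 3.3 therefore gives, a.e.,
\begin{equation}\label{incl}
H_{Z_t}\cap H'_{Y_t}\ne\{0\}\quad\Longrightarrow\quad H_{Z^a_t}\subset H'_{Y_t}\ \text{ for some }a.
\end{equation}
This holds for all subfamilies, and also with the two flows interchanged. Apply the interchanged form to the family $Y$ and the single path $Z^a$. It gives $b$ with $H'_{Y^b_t}\subset H_{Z^a_t}$. Apply \eqref{incl} once more, to the single paths $Z^a$ and $Y^b$. It gives the opposite inclusion.
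\end{proof}

\section{Joinings without contact: The proof of Th.\ 1.3}

Here $M$ and $M'$ are connected, and $H$ is the closed span of $H^X$ and $H^{X'}$. Thus $\W$ is generated by the two velocity fields. We keep the notation of Section 3. We need a substitute for Lemma 2.2 which applies to several paths.

\begin{lm}
Let $\Psi$ be a bounded real function of $Y_T$. For every $\eta>0$ there is a constant $c$ such that, for all $\delta$ and all $B_j\in\F_{t_j}$,
\[ \sum_jE\big[(D_j\Psi)^2;B_j\big]\le\eta+c\,\delta\sum_jP(B_j). \]
\end{lm}

\begin{proof}
By \eqref{markov}, $E[(D_j\Psi)^2\,|\,\F_{t_j}]$ is a function of $Y_{t_j}$. We may therefore replace $\mathbf 1_{B_j}$ by $P(B_j\,|\,Y_{t_j})$. The resulting inequality concerns only the law of $(Y,W)$.

Realize that law as follows. Take solutions $\widehat Y^1,\dots,\widehat Y^n$ from the same starting points as $Y$, conditionally independent given $W$. Let $Y^b$ follow $\widehat Y^b$ until it first meets one of $Y^1,\dots,Y^{b-1}$, and follow that path afterwards. This is a coalescing system, so it has the right law by Lemma 2.1 (ii). We work in the filtration generated by $\widehat Y$ and $W$, where \eqref{markov} is still valid.

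Let $\mathcal L$ be the set of $\Theta\in L_2(\sigma(\widehat Y,W))$ with the following property. For every $\eta>0$ there is $c$ such that
\[ \sum_jE\big[\beta_j(D_j\Theta)^2\big]\le\eta+c\,\delta\sum_jE\beta_j \]
for all $\delta$ and all $\F_{t_j}$-measurable $\beta_j$ with values in $[0,1]$. Since $\sum_jE(D_j\Theta)^2\le E\Theta^2$, the set $\mathcal L$ is a closed subspace. It contains $L_2(\W)$. We show that it is the whole space.

Let $\Xi=\prod_bf_b(\widehat Y^b_u)$ with $f_b\in\mathcal D$. By conditional independence, $\Xi_t$ is the product of the bounded martingales $E[f_b(\widehat Y^b_u)\,|\,\G_t]$. As $q$ is bounded in Lemma 2.2,
\[ E[(\Xi_{t'}-\Xi_t)^2\,|\,\F_t]\le c\,(t'-t),\qquad0\le t\le t'. \]
Consequently $A(\Xi-\Xi_s)\in\mathcal L$ whenever $0\le s<u$ and $A$ is bounded and $\G_s$-measurable.

Suppose that $\mathcal L$ contains all bounded functions of $(W,\widehat Y_{s_0},\dots,\widehat Y_{s_k})$, where $0=s_0<\dots<s_k=s<u$. This is true for $k=0$. If $A$ is such a function, then so is $A\Xi_s$. Hence $A\Xi\in\mathcal L$. These products are total among the $L_2$-functions of $(W,\widehat Y_{s_0},\dots,\widehat Y_{s_k},\widehat Y_u)$. Induction on $k$ and the closedness of $\mathcal L$ complete the proof.
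\end{proof}

\begin{proof}[Proof of Th.\ 1.3]
Let $Z$ and $Y$ be finite families of paths of $X$ and $X'$, started at time $0$. By the hypothesis and Lemma 3.2, $R_t>0$ a.e. Let $\Phi$ be a bounded real function of $(W,Z_T)$, and $\Psi$ a bounded real function of $Y_T$. Since $\Psi_0=E[\Psi\,|\,\W]$,
\[ E\big[\Phi\,(\Psi-E[\Psi\,|\,\W])\big]=\sum_jE[D_j\Phi\,D_j\Psi]. \]
Split each term according as $R_{t_j}>\eps$ or $R_{t_j}\le\eps$. The first part of the sum tends to zero by Lemma 3.1. To the second part, apply Schwarz's inequality and Lemma 4.1. Letting $\delta\to0$ and using the piecewise continuity of $R$, we get
\[ \Big|E\big[\Phi\,(\Psi-E[\Psi\,|\,\W])\big]\Big|^2\le E\Phi^2\,\Big(\eta+c\int_0^TP(R_t\le\eps)\,dt\Big). \]
Here $c$ does not depend on $\eps$. Let $\eps\to0$, and then $\eta\to0$. This proves that $X_{0,T}$ and $X'_{0,T}$ are conditionally independent given $\W$.

By stationarity, the same holds on every interval. The triples $(X_{s,t},X'_{s,t},W|_{[s,t]})$ belonging to non-overlapping intervals are independent. So conditional independence holds for the two families of increments over any finite partition. By the flow property, it holds for the entire flows.
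\end{proof}

\begin{proof}[Proof of Cor.\ 1.2]
(i) Take two copies of $\N^X$ which share $\N_1$ and are conditionally independent given it. Conditional expectation on a subnoise factorizes over non-overlapping intervals. Hence the two copies generate a noise, and we obtain a joining $(X,X')$.

Suppose that $H_x=H'_y$. Then the processes $W(h)$, $h\in H_x$, are measurable with respect to both copies, and hence with respect to $\N_1$. So contact is possible only when the path of $X$ lies in $A=\{x:H_x\subset H(\N_1)\}$.

If $A$ has zero volume, Brownian paths spend no time in it. By Th.\ 1.3, $X$ and $X'$ are then conditionally independent given $\W$. Since $\N_1$ is measurable with respect to each flow, it is $\W$-measurable. Thus $\N_1$ is a subnoise of a white noise, and its spectral sets are finite. By Tsirelson's criterion, a noise with finite spectral sets is classical ([T]; [WW], Section 1).

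(ii) Let the parameters be $(\alpha,c)$ and $(\alpha',c')$. Suppose that paths $Z$ and $Y$ are in contact on a set of positive measure. Then the set $A$ of those $y$ for which $H'_y=H_{\varphi(y)}$ for some point $\varphi(y)$ is infinite. Comparing the angles between these lines gives
\[ |\varphi(y)-\varphi(y')|=\kappa|y-y'|^p,\qquad y,y'\in A, \]
where $p=\alpha'/\alpha$ and $\kappa=(c'/c)^{1/\alpha}$. For three points on a line, the largest distance is the sum of the other two. Hence $(u+v)^p=u^p+v^p$ for some $u,v>0$, which forces $p=1$. Thus $\varphi(y)=\lambda y+a$ on $A$, with $|\lambda|=\kappa$.

The martingale $Z-\lambda Y-a$ vanishes at the contact times, so its integrand vanishes at almost all of them. The integrands of $Z$ and $Y$ are unit vectors, and therefore $|\lambda|=1$. This gives $(\alpha,c)=(\alpha',c')$. For different parameters, then, Th.\ 1.3 applies.
\end{proof}

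\end{document}
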